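# Lindström theorems for two-variable, guarded and first-order modal logic: the continuum is the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when compactness and bisimulation invariance characterize two-variable logic, the guarded fragment, modal logic with the global modality, and first-order modal logic with varying domains. Each is maximal among invariant $\kappa$-compact logics if and only if $\kappa\ge 2^{\aleph_0}$. The positive half removes the Tarski union property from theorems of Otto–Piro and Zoghifard–Pourmahdian. For the first three logics, the negative half holds even if relativization and the Löwenheim–Skolem property are required. This settles the two-variable and guarded cases left open by van Benthem, ten Cate and Väänänen. All results are theorems of ZFC.

## 1. Introduction

First-order logic is maximal among compact logics invariant under potential isomorphism [Li, Ba]. The corresponding question for a fragment $F$ is whether compactness, together with invariance under the back-and-forth equivalence of $F$, characterizes $F$. The classical proof encodes a back-and-forth system inside a model, which weak fragments cannot do.

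### Previous results

- Van Benthem [vB] characterized basic modal logic $\mathrm{ML}$ in this way, among logics closed under relativization.
- Van Benthem, ten Cate and Väänänen [BCV] did the same for the $k$-variable fragments $\mathrm{FO}^k$ with $k\ge3$, over unary and binary relations. They also treated a binary guarded fragment without global quantification. They left open $\mathrm{FO}^2$ and the full guarded fragment $\mathrm{GF}$.
- Otto and Piro [OP] characterized $\mathrm{GF}$ and modal logic with the global modality, $\mathrm{ML}[\forall]$. They assume in addition the *Tarski union property*: unions of elementary chains are elementary extensions. Otto's November 2026 survey states the guarded result in this form [O, Theorem 4.4].
- Härtter and Otto [HO] characterized a class of $k$-variable logics, assuming Łoś's theorem in place of compactness.
- Zoghifard and Pourmahdian [ZP] characterized first-order modal logic $\mathrm{FML}$ over constant domains, using countable compactness and relativization. Over varying domains they used compactness and the Tarski union property. They asked for a varying-domain version of their first theorem.

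### New results

Write $\mathfrak c=2^{\aleph_0}$. A logic is *$\kappa$-compact* if every finitely satisfiable set of at most $\kappa$ formulas is satisfiable. The other terms are defined in Section 2.

**Theorem A.** *Let $F$ be $\mathrm{FO}^k$ ($k\ge2$, arbitrary arities), $\mathrm{GF}$, $\mathrm{ML}$, $\mathrm{ML}[\forall]$, or $\mathrm{FML}$ over varying, increasing or constant domains. Every invariant $\mathfrak c$-compact logic extending $F$ is equivalent to $F$.*

Neither the Tarski union property nor relativization is assumed.

**Theorem B.** *Let $F$ be $\mathrm{FO}^2$, $\mathrm{GF}$ or $\mathrm{ML}[\forall]$. There is an invariant logic $L$ extending $F$ with the following properties.*

1. *$L$ is closed under Boolean connectives, the quantifiers or modalities of $F$, renaming, and relativization to unary predicates.*
2. *Each formula uses finitely many symbols, and a countable signature has countably many formulas.*
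3. *For every infinite $\kappa<\mathfrak c$, every finitely satisfiable set of at most $\kappa$ formulas has a model of size at most $\kappa$.*
4. *Some sentence of $L$, in one binary and two unary symbols, is not first-order definable.*

**Theorem C.** *Over varying domains, $\mathrm{FML}$ has a proper invariant extension that is $\kappa$-compact for every $\kappa<\mathfrak c$ and has all the closure properties assumed in the constant-domain theorem of [ZP].*

**Corollary.** *Let $F$ be $\mathrm{FO}^2$, $\mathrm{GF}$, $\mathrm{ML}[\forall]$ or varying-domain $\mathrm{FML}$, and let $\kappa$ be infinite. Then $F$ is maximal among invariant $\kappa$-compact logics if and only if $\kappa\ge\mathfrak c$.*

The answer to the problem of [BCV] therefore depends on the supply of relation symbols. With arbitrary signatures, the expected Lindström theorems are true. With a fixed countable signature, as in [BCV], they are false, because the logics of Theorem B are then compact outright.

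It is also proved in [BCV] that, over unary and binary relations, every compact extension of $\mathrm{FO}^3$ with the Löwenheim–Skolem property is contained in first-order logic. Theorem B shows that three variables are optimal.

### Sources of the methods

Theorem A rests on axioms that select a best approximation to each type. This choice is modelled on Keisler's proof of $\aleph_1$-saturation for ultraproducts [CK, §6.1].

Theorem B combines a Bernstein-style diagonalization with a tree-like model construction. The construction is related to guarded unravelling [ABN] and to the treatment of "kings" in two-variable logic [GKV]. Shelah and Väänänen [SV] used coded sets of reals to construct compact logics without negation.

## 2. Definitions

Signatures are relational and may have any size. For $\mathrm{FML}$ they may also contain constants. Modal logics have one accessibility relation. Equality is available in $\mathrm{FO}^k$, $\mathrm{GF}$ and $\mathrm{FML}$.

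We describe each logic by its *positions*, which come in *sorts*, and its *moves*. Each move has a source sort and a target sort.

- **$\mathrm{ML}$ and $\mathrm{ML}[\forall]$.** Positions are worlds. The move $\Diamond$ goes to an accessible world. In $\mathrm{ML}[\forall]$ a second move goes to an arbitrary world.
- **$\mathrm{FO}^k$.** A position is an assignment to a subset of $\{x_1,\dots,x_k\}$, and that subset is its sort. The move $\exists x_i$ assigns or reassigns $x_i$.
- **$\mathrm{GF}$.** A position is an assignment to a finite set of variables. Let $\alpha(\bar x,\bar y)$ be an atom, possibly an equality, whose variables are exactly $\bar x\bar y$, with $\bar x$ currently assigned. The associated move keeps the values of $\bar x$, forgets the others, and assigns $\bar y$ so that $\alpha$ holds. In *local* $\mathrm{GF}$, the tuple $\bar x$ must be nonempty.
- **$\mathrm{FML}$.** As in [ZP], each world $w$ has a nonempty domain $D(w)$, constants are rigid, and at each world predicates are interpreted over the union of all domains. A position of sort $n$ is a world $w$ with an assignment to $x_1,\dots,x_n$. The move $\Diamond$ goes to an accessible world and keeps the assignment. The move $\exists x_{n+1}$ assigns an element of $D(w)$ to $x_{n+1}$.

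A formula has a given sort if its free variables are assigned in that sort. For a move $m$ and a formula $\psi$ of its target sort, $F$ has a formula $\langle m\rangle\psi$ saying that some $m$-successor satisfies $\psi$. Put $[m]\psi=\neg\langle m\rangle\neg\psi$.

A *model* includes an initial position. This is a world in the modal cases. In the other cases it is an assignment to a fixed finite tuple $\bar z$ of variables, possibly empty. We write $F[\sigma]$ for the $\sigma$-formulas of the initial sort.

A *bisimulation* between two models is a relation between positions of equal sort such that:

- the initial positions are related;
- related positions satisfy the same atomic formulas;
- every move from one of two related positions can be matched from the other, ending in related positions.

We write $M\sim_F N$ if one exists. This gives the usual notions: bisimilarity, global bisimilarity, $k$-pebble equivalence, guarded bisimilarity, and the bisimilarity of [ZP, Definition 2.1].

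A *logic* $L$ assigns to each signature $\sigma$ a collection $L[\sigma]$ of formulas, with a satisfaction relation on $\sigma$-models. We assume only the following.

- If $\tau\subseteq\sigma$, then $L[\tau]\subseteq L[\sigma]$, and the truth of an $L[\tau]$-formula depends only on the $\tau$-reduct.
- Each formula of $L[\sigma]$ belongs to $L[\tau]$ for some countable $\tau\subseteq\sigma$.
- $L$ is closed under negation.

The second condition weakens the usual finite occurrence axiom; compare [ZP], [HO] and [BCV, Lemma 2.1]. The logic $L$ *extends* $F$ if each $F[\sigma]$-formula has an equivalent in $L[\sigma]$. It is *invariant* if its formulas are preserved by $\sim_F$.

## 3. Proof of Theorem A

Let $F$ be any logic in Theorem A, or local $\mathrm{GF}$. Fix a countable signature $\tau$. There are countably many $\tau$-formulas and moves.

A *request* is a pair $(m,t)$, where $m$ is a move and $t=(t_n)_{n<\omega}$ is a sequence of $\tau$-formulas of its target sort with $t_0=\top$ and $t_{n+1}\models t_n$. There are at most $\mathfrak c$ requests.

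Call a $\tau$-model *$F$-saturated* if the following holds for every request $(m,t)$ and every position $p$ reachable from the initial position. If $p$ satisfies $\langle m\rangle t_n$ for all $n$, then some $m$-successor of $p$ satisfies all the $t_n$.

The first lemma is the standard Hennessy–Milner argument.

**Lemma 1.** *Two $F$-saturated $\tau$-models with the same $F[\tau]$-theory are bisimilar.*

*Proof.* Relate reachable positions of the same sort if they satisfy the same formulas. Suppose $p$ and $q$ are related and $p'$ is an $m$-successor of $p$. Enumerate the formulas true at $p'$, and let $t_n$ be the conjunction of the first $n$.

Each $\langle m\rangle t_n$ holds at $p$, and hence at $q$. So some $m$-successor $q'$ of $q$ satisfies all the $t_n$. By closure under negation, $p'$ and $q'$ are related. The other direction is symmetric. ∎

The key point is that a single theory enforces saturation, while its finite parts place no constraint on the bisimulation class.

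**Lemma 2.** *There is a set $\mathrm{Sel}$ of at most $\mathfrak c$ formulas of $F$, in a signature extending $\tau$, such that:*

1. *the $\tau$-reduct of every model of $\mathrm{Sel}$ is $F$-saturated;*
2. *for each finite $\Delta\subseteq\mathrm{Sel}$, every $\tau$-model is bisimilar to the $\tau$-reduct of a model of $\Delta$.*

*Proof.* For each request $(m,t)$, take a new predicate. Let $S=S_{m,t}$ be that predicate applied to the variables of the target sort of $m$. In propositional modal logic, $S$ is a new proposition letter. For sort $0$ in $\mathrm{FML}$, use $\forall x\,S'(x)$ with $S'$ new and unary. In every case, $S$ can be interpreted so as to hold at any prescribed set of positions of that sort.

Let $\mathrm{Sel}$ consist of the formulas
$$[m_1]\cdots[m_j]\bigl(\langle m\rangle\top\to\langle m\rangle S\bigr),\tag{1}$$
$$[m_1]\cdots[m_j]\bigl(\langle m\rangle t_n\to[m](S\to t_n)\bigr).\tag{2}$$
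Here $(m,t)$ ranges over requests and $n$ over $\omega$. The prefix ranges over all finite sequences of $\tau$-moves, possibly empty, leading from the initial sort to the source sort of $m$.

Suppose that, in a model of $\mathrm{Sel}$, a position reachable by $\tau$-moves satisfies every $\langle m\rangle t_n$. By (1) it has an $m$-successor satisfying $S$. By (2) that successor satisfies every $t_n$. This proves the first assertion.

For the second, we first pass to a bisimilar model with the following property:

> For each move $m$, the sets of $m$-successors of any two positions are equal or disjoint.

This holds automatically for quantifier moves, since the successor set is determined by the part of the position that the move retains. It also holds for the global move. To obtain it for $\Diamond$, unravel the model into a forest. The new worlds are all finite paths, and each path inherits its domain and atomic facts from its last world. Unravelling preserves the bisimulation class, and it preserves constant or increasing domains.

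Now let $N$ bound the indices $n$ occurring in $\Delta$. Fix a request $(m,t)$. For each nonempty set $C$ that is the set of $m$-successors of some position, let $n(C)$ be the largest $n\le N$ such that $t_n$ holds somewhere in $C$. Within $C$, make $S_{m,t}$ true exactly where $t_{n(C)}$ holds. These definitions are compatible because distinct sets $C$ are disjoint.

Formula (1) holds. If $n\le N$ and $t_n$ holds somewhere in $C$, then $n\le n(C)$, so $t_{n(C)}\models t_n$. Hence (2) holds for all $n\le N$. ∎

Call a class $\mathcal C$ of $\tau$-models *$\mathfrak c$-compact over $F$* if the following holds for every set $\Sigma$ of at most $\mathfrak c$ formulas of $F$, in any signature extending $\tau$. If each finite subset of $\Sigma$ has a model with reduct in $\mathcal C$, then so does $\Sigma$.

**Theorem 3 (separation).** *Let $\mathcal C_0,\mathcal C_1$ be disjoint classes of $\tau$-models, both closed under $\sim_F$ and $\mathfrak c$-compact over $F$. Then some formula of $F[\tau]$ is true throughout $\mathcal C_0$ and false throughout $\mathcal C_1$.*

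*Proof.* Call $\chi\in F[\tau]$ *inseparable* if no $F[\tau]$-formula separates the models of $\chi$ in $\mathcal C_0$ from those in $\mathcal C_1$. An inseparable formula has models in both classes.

If $\chi$ is inseparable, so is one of $\chi\wedge\psi$ and $\chi\wedge\neg\psi$. Indeed, separators $\theta,\theta'$ for these would give the separator $(\psi\wedge\theta)\vee(\neg\psi\wedge\theta')$ for $\chi$.

Suppose $\top$ is inseparable. Deciding the formulas of $F[\tau]$ one at a time, we obtain a complete theory $T$ whose finite subsets have models in both classes.

By Lemma 2 and closure under $\sim_F$, each finite subset of $T\cup\mathrm{Sel}$ has a model with reduct in $\mathcal C_i$, for $i=0,1$. By compactness, each $\mathcal C_i$ contains an $F$-saturated model of $T$. These two models are bisimilar by Lemma 1, contradicting disjointness. ∎

To prove Theorem A, take $\varphi\in L[\tau]$ with $\tau$ countable, and apply Theorem 3 to the models of $\varphi$ and of $\neg\varphi$. ∎

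Only the invariance of $\varphi$ itself was used. So in any $\mathfrak c$-compact extension of $F$, the invariant formulas over countable signatures are exactly those equivalent to formulas of $F$.

## 4. Proof of Theorem B

Until Section 4.5, $F$ is $\mathrm{GF}$ or $\mathrm{FO}^2$. We add to $F$ sentences expressing membership in a class $\mathcal C$ of structures. The class is chosen by a diagonalization that meets every compactness requirement of size below $\mathfrak c$.

### 4.1. Codes and labels

Let $\tau_0=\{R,P,Q\}$, with $R$ binary and $P,Q$ unary. Define modal formulas
$$\beta_0=P,\qquad \beta_{n+1}=\Diamond(Q\wedge\beta_n).$$
The *code* of an element $a$ is the sequence $r(a)\in2^\omega$ of truth values of the $\beta_n$ at $a$. Its *label* is
$$\lambda(a)=\{r(b):R(a,b)\}.$$

A $\tau_0$-structure is *rich* if it is nonempty and every label is dense in $2^\omega$. Richness is expressed by a set of sentences belonging to both $\mathrm{GF}$ and $\mathrm{FO}^2$. In an $\omega$-saturated rich structure, every label equals $2^\omega$.

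We define *good* structures, and an equivalence $\approx$ on $\tau_0$-structures, according to the case.

- **Guarded case.** Good means rich. We put $M\approx N$ if there is a global bisimulation, that is, a modal bisimulation whose domain is $M$ and whose range is $N$.
- **Two-variable case.** Good means rich, with every element having at most one $R$-predecessor. We put $M\approx N$ if there is a *2-pebble system*. This is a nonempty set of partial isomorphisms of size at most $2$, closed under restriction, in which maps of size at most $1$ extend forth and back to any element.

The one-element maps of a 2-pebble system form a global bisimulation. Bisimilar elements have equal codes and equal labels. Thus, in both cases, equivalent structures have the same set of labels.

Goodness is axiomatized by a first-order theory, and good structures exist. To see the latter, take the domain $2^\omega\times\{0,1\}$. Let $P(s,i)$ mean $s(0)=1$, and let $Q(s,i)$ mean $i=1$. The successors of $(s,i)$ are all the points $(s',0)$, together with $(s^+,1)$, where $s^+(n)=s(n+1)$. Induction gives $r(s,i)=s$, so the structure is rich. Its forest unravelling is good in both senses.

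### 4.2. The logic

An *instance* in a signature $\sigma$ is a tuple $I=(U,R',P',Q')$. Here $U$ is a finite set of unary symbols, $R'$ is a binary symbol, and $P',Q'$ are unary symbols.

For a $\sigma$-structure $M$, let $I(M)$ be the $\tau_0$-structure given by $R',P',Q'$ on the set of elements satisfying every predicate in $U$. It may be empty. We write $r_I$ and $\lambda_I$ for its codes and labels, and call its edges *$I$-edges*.

Let $\mathcal C$ be a class of good structures closed under $\approx$. Obtain $F(\mathcal C)$ by adding to the formation rules of $F$ a sentence $\mathcal C^I$ for every instance $I$, with
$$M\models\mathcal C^I\iff I(M)\in\mathcal C.$$

Distinguishing cases on the truth values of the new sentences gives:

> **(BC)** Every formula of $F(\mathcal C)$ is equivalent to a Boolean combination of $F$-formulas and sentences $\mathcal C^I$.

The logic is closed under renaming. It is closed under relativization to a unary predicate $V$: relativize the quantifiers and add $V$ to each set $U$.

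It is also invariant. A guarded bisimulation between $M$ and $N$ induces a global bisimulation between $I(M)$ and $I(N)$, because singletons and edges are guarded. A 2-pebble system between $M$ and $N$ restricts to one between $I(M)$ and $I(N)$. Now apply (BC).

It remains to choose $\mathcal C$ so that properties 3 and 4 of Theorem B hold.

### 4.3. The diagonalization

For each infinite $\kappa<\mathfrak c$, fix a signature $\sigma_\kappa$ with $\kappa$ symbols of each positive arity. It has $\kappa$ instances.

Let $T$ be a complete consistent *first-order* theory in $\sigma_\kappa$, with free variables $\bar z$. Call $I$ *$T$-good* if $T$ says that the structure defined by $I$ is good.

A *task of size $\kappa$* is a pair $(T,\Pi)$, where $T$ is such a theory and $\Pi$ is a set of instances satisfying:

- **(T1)** Every $I\in\Pi$ is $T$-good.
- **(T2)** If $M\models T$, $I\in\Pi$ and $J\notin\Pi$, then no isomorphism $I(M)\to J(M)$ moves only finitely many elements.

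For each $n$, the existence of an isomorphism $I(M)\to J(M)$ moving at most $n$ elements is expressed by a first-order sentence. So (T2) says that $T$ contains the negations of these sentences.

**Lemma 4.** *For every task $(T,\Pi)$ of size $\kappa$, there is a family of models $A_X$, indexed by a set of size $2^\kappa$, with the following properties. Each $A_X$ has size at most $\kappa$ and satisfies all the $F$-formulas in $T$. Moreover:*

1. *If $I$ is $T$-good, every structure equivalent to $I(A_X)$ is good. Otherwise $I(A_X)$ is not good.*
2. *If $I$ is $T$-good and $X\ne Y$, then $I(A_X)\not\approx I(A_Y)$.*
3. *If $I\in\Pi$ and $J\notin\Pi$, then $I(A_X)\not\approx J(A_X)$.*

We prove the lemma in Section 4.4. First we use it to finish the proof of the theorem for $\mathrm{GF}$ and $\mathrm{FO}^2$.

**Choosing $\mathcal C$.** There are at most $2^\kappa$ tasks of size $\kappa$. Give them distinct indices $(\kappa,\xi)$ with $\xi<2^\kappa$. Well-order all indices by $\max(\kappa,\xi)$, breaking ties lexicographically.

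For each task in turn, choose one model $A=A_X$ from Lemma 4, and *record* the structures $I(A)$ for all $T$-good $I$. We require that none of them be equivalent to a structure recorded for an earlier task.

This is possible. At stage $(\kappa,\xi)$, put $\mu=\max(\kappa,|\xi|)$, so that $\mu<2^\kappa$. There are at most $\mu$ earlier tasks, each of size at most $\mu$. Hence at most $\mu$ structures have been recorded. By Lemma 4(2), each pair consisting of a recorded structure and a $T$-good instance excludes at most one $X$. So at most $\mu$ choices are excluded.

Let $\mathcal C$ be the closure under $\approx$ of the structures $I(A)$, where $A$ is the model chosen for a task $(T,\Pi)$ and $I\in\Pi$. Its members are good, by (T1) and Lemma 4(1).

For the model $A$ chosen for $(T,\Pi)$, and every instance $J$, we have
$$A\models\mathcal C^J\iff J\in\Pi.\tag{3}$$
The implication from right to left holds by definition. Suppose $J\notin\Pi$. If $J$ is not $T$-good, then $J(A)$ is not good, so it is not in $\mathcal C$. If $J$ is $T$-good, then $J(A)$ was recorded, so it is inequivalent to every structure recorded for any other task, earlier or later. By Lemma 4(3), it is also inequivalent to every $I(A)$ with $I\in\Pi$. This proves (3).

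**Compactness and small models.** Let $\Gamma$ be a finitely satisfiable set of at most $\kappa$ formulas of $F(\mathcal C)$, where $\aleph_0\le\kappa<\mathfrak c$. By renaming, assume that its signature is $\sigma_\kappa$.

Choose a model $M_\Delta$ of each finite $\Delta\subseteq\Gamma$. Choose an ultrafilter on these finite sets such that each $\gamma\in\Gamma$ belongs to almost every $\Delta$. Define
$$T=\{\psi\text{ first-order}: M_\Delta\models\psi\text{ for almost all }\Delta\},$$
$$\Pi=\{I:I(M_\Delta)\in\mathcal C\text{ for almost all }\Delta\}.$$

The theory $T$ is complete and consistent. Condition (T1) holds because the members of $\mathcal C$ are good. If $I\in\Pi$ and $J\notin\Pi$, then $I(M_\Delta)\not\cong J(M_\Delta)$ for almost all $\Delta$, so (T2) holds. Thus $(T,\Pi)$ is a task.

Let $A$ be the model chosen for it. By Lemma 4 and (3), an $F$-formula or a sentence $\mathcal C^I$ holds in $A$ exactly when it holds in almost all $M_\Delta$. By (BC), $A\models\Gamma$. Since $|A|\le\kappa$, property 3 follows.

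**$\mathcal C$ is not first-order.** Take a $\sigma_{\aleph_0}$-model in which some instance defines a good structure. Its theory $T$, together with the set of all $T$-good instances, is a task. So $\mathcal C$ is nonempty.

Every label in a member of $\mathcal C$ has size below $\mathfrak c$, since this is true of the recorded structures and $\approx$ preserves labels. In an $\omega$-saturated elementary extension of a member of $\mathcal C$, every label is $2^\omega$. Hence $\mathcal C$ is not closed under elementary equivalence. This proves property 4.

### 4.4. Proof of Lemma 4

Fix $(T,\Pi)$, and call an instance good if it is $T$-good. If there are no good instances, let every $A_X$ be one fixed model of $T$ of size at most $\kappa$. So assume there is a good instance.

Let $(B,\bar b)$ be a $\kappa^+$-saturated model of $T$. For good $I$, every label in $I(B)$ is $2^\omega$. Define the *core* by
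$$K=\begin{cases}\varnothing&\text{in the guarded case,}\\ \operatorname{acl}^B(\varnothing)&\text{in the two-variable case.}\end{cases}$$
Here $\operatorname{acl}^B(\varnothing)$ is the union of the finite sets first-order definable without parameters. Thus $|K|\le\kappa$.

Treating $K$ as an extra predicate, choose
$$(B_0,K)\preceq(B,K),\qquad |B_0|\le\kappa,$$
with $B_0$ containing $K$ and $\bar b$.

For $W\subseteq B$, let $r[W]$ be the set of all codes $r_I(w)$, where $I$ is any instance and $w\in W\cap I(B)$. If $|W|\le\kappa$, then $|r[W]|\le\kappa<\mathfrak c$.

#### The domain

We build a set $A\supseteq K$, a map $\pi:A\to B$ fixing $K$, and a family of subsets of $A$ called *blocks*. Every block contains $K$, and $\pi$ is injective on each block. Elements outside $K$ are called *ordinary*, and $\pi$ maps them outside $K$.

Start with root blocks $H_i$, for $i<\kappa$. They pairwise intersect in $K$, and $\pi$ maps each bijectively onto $B_0$. Their ordinary elements form generation $0$. For any ordinary $x$, let $H(x)$ be the block in which $x$ is created.

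We process the ordinary elements generation by generation, following a well-order within each generation. Elements created while processing generation $n$ form generation $n+1$.

To process $x$, let $W_x$ be the $\pi$-image of everything constructed so far. Choose $B_x\preceq B$ of size at most $\kappa$, containing $W_x$, such that:

> **(∗)** For every good $I$ and every $a\in(K\cup\{\pi x\})\cap I(B)$, the set $B_x$ contains an $I$-successor $d$ of $a$ with $r_I(d)\notin r[W_x]$.

Such successors exist because $\lambda_I(a)=2^\omega$, and at most $\kappa$ of them are needed.

Add a set $N_x$ of new elements, which $\pi$ maps bijectively onto
$$\begin{cases}B_x\setminus(K\cup\{\pi x\})&\text{in the guarded case,}\\ B_x\setminus\pi[H(x)]&\text{in the two-variable case.}\end{cases}$$
Declare $O(x)=K\cup\{x\}\cup N_x$ to be a block.

Each generation has size at most $\kappa$. So $|W_x|\le\kappa$ throughout, and $|A|\le\kappa$. The construction has the following properties.

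- An ordinary $x$ belongs only to the blocks $H(x)$ and $O(x)$, and $\pi[H(x)\cup O(x)]=B_x$.
- In the guarded case, $\pi$ maps every block onto an elementary substructure of $B$.
- In the two-variable case, $\pi$ is injective on $H(x)\cup O(x)$.
- Each $d$ in (∗) lies outside $W_x$, and so has a preimage in $N_x$.

#### The relations

A tuple contained in a block satisfies the same relations as its $\pi$-image. In the guarded case, no other tuple satisfies any relation.

In the two-variable case, consider an unordered pair $\{x,y\}$ contained in no block. Both elements are ordinary. Choose a *default pair* $(d,e)$ of distinct elements of $B$ such that:

- $d$ and $e$ have the same first-order types over $\varnothing$ as $\pi x$ and $\pi y$, respectively;
- for no good $I$ is there an $I$-edge between $d$ and $e$, in either direction.

To see that such a pair exists, note that both types are nonalgebraic, so each has infinitely many realizations. Given $\ell$ good instances, take disjoint sets $D,E$ of $n>2\ell$ realizations of the respective types. Each good instance has at most $2n$ edges ending in $D\cup E$. Since $2\ell n<n^2$, some pair in $D\times E$ is joined in none of these instances. Saturation now gives a default pair.

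For tuples whose set of entries is $\{x,y\}$, copy the relations from $(d,e)$. All remaining tuples satisfy no relation.

In both cases, **every edge of a good instance lies inside a block**.

For $X\subseteq\kappa$ with $0\in X$, let $A_X$ be the smallest subset of $A$ that contains $H_i$ for each $i\in X$, and contains $O(x)$ whenever it contains the ordinary element $x$. Give it the induced structure, with the copy of $\bar b$ in $H_0$ as initial assignment. It contains $H(x)\cup O(x)$ for each of its ordinary elements $x$. There are $2^\kappa$ such indices $X$.

**Claim 1.** *For every formula $\psi$ of $F$ and every tuple $\bar a$ inside a block of $A_X$,*
$$A_X\models\psi(\bar a)\iff B\models\psi(\pi\bar a).$$

*Proof.* In the guarded case, use induction on $\psi$. Only guarded quantification needs attention. A tuple satisfying a guard in $A_X$ lies in a block, so witnesses transfer to $B$. Conversely, the image of a block containing $\bar a$ is an elementary substructure of $B$. So a witness in $B$ can be chosen in that image and lifted to the block.

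In the two-variable case, define the *image* of a pair $(x,y)$ to be $(\pi x,\pi y)$ if the pair lies in a block, and its default pair otherwise. We show by induction that every pair satisfies the same $\mathrm{FO}^2$-formulas as its image. The atomic and Boolean cases are immediate.

Consider $\exists y\,\psi(x,y)$; the other quantifier is symmetric. The first coordinate of the image of any pair $(a,a')$ has the same type as $\pi a$. It therefore suffices to compare truth at $a$ with truth at $\pi a$. By the same observation and the induction hypothesis, a witness for $a$ in $A_X$ yields $B\models\exists y\,\psi(\pi a,y)$.

Conversely, suppose $B\models\exists y\,\psi(\pi a,y)$. If $a$ is ordinary, choose a witness in $B_a$ and lift it to $H(a)\cup O(a)$. If $a\in K$, choose a witness in $B_0$ and lift it to $H_0$. In either case the lifted witness shares a block with $a$, and the induction hypothesis applies. ∎

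In particular, $A_X$ satisfies the $F$-formulas in $T$, and $r_I(x)=r_I(\pi x)$ for $x\in I(A_X)$. Also, $I(A_X)$ is rich exactly when $I(B)$ is.

For good $I$, the structure $I(B)$ has at least $\mathfrak c$ elements, so it is not contained in $K$. By the choice of $B_0$, each root block contains an ordinary element of $I(A)$. By (∗), every ordinary element of $I(A)$ has an $I$-successor in the next generation. Consequently every $A_X$ meets every generation.

**Claim 2.** *Let $I,J$ be good. Suppose $x\in I(A_X)$ is ordinary, $y\in J(A_Y)$, and their labels in these structures are equal. Then $x=y$.*

*Proof.* All $I$-successors of $x$ lie in $H(x)\cup O(x)$. Hence
$$\lambda_I(x)\subseteq r[B_x]\subseteq r[W_u]$$
for every $u$ processed after $x$.

If $y$ is ordinary and is processed after $x$, then (∗) gives $\lambda_J(y)\not\subseteq r[W_y]$, so the labels differ. If $y$ is ordinary and is processed before $x$, interchange the roles of $x$ and $y$.

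If $y\in K$, choose $u\in A_Y$ in a later generation than $x$. Then (∗) at $u$ gives $\lambda_J(y)\not\subseteq r[W_u]$, and again the labels differ. ∎

We now verify the three assertions of the lemma.

**Assertion 1.** In the guarded case, this follows from Claim 1 and the preservation of richness under $\approx$.

Consider the two-variable case. If $I$ is not good, then either $I(B)$ is not rich, or some element of $I(B_0)$ has two predecessors. The first failure passes to $A_X$ by Claim 1. The second passes to $A_X$ because $H_0\cong B_0$.

Suppose $I$ is good. Then $I(A_X)$ is rich. The predecessors of an ordinary $x$ lie in $H(x)\cup O(x)$, where $\pi$ is injective, so there is at most one. If $x\in K$, its predecessor in $I(B)$, if any, is unique and hence algebraic. That predecessor lies in $K$ and has only itself as a $\pi$-preimage. Thus $I(A_X)$ is good.

Next, distinct elements of $I(A_X)$ are not bisimilar. If one of them is ordinary, this follows from Claim 2. Suppose $x,y\in K$ are bisimilar. By (∗), $x$ has an ordinary successor $u$. Then $y$ has a successor bisimilar to $u$, which must be $u$ itself. Uniqueness of predecessors gives $x=y$.

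Finally, take a 2-pebble system between a structure $N$ and $I(A_X)$. Its one-element maps pair each $a\in N$ with exactly one element $h(a)$, because two partners would be bisimilar. The map $h$ is onto by the back property. For $a\ne a'$, extend $a\mapsto h(a)$ to $a'$. By closure under restriction, the extension sends $a'$ to $h(a')$. So $h$ is a partial isomorphism on every pair, and hence an isomorphism. Therefore $N$ is good.

**Assertion 2.** By symmetry, suppose $i\in X\setminus Y$. Choose an ordinary element $x\in H_i\cap I(A_X)$. Since $x\notin A_Y$, Claim 2 shows that its label does not occur in $I(A_Y)$. So $I(A_X)\not\approx I(A_Y)$.

**Assertion 3.** Suppose $I\in\Pi$, $J\notin\Pi$ and $I(A_X)\approx J(A_X)$. Both instances are good, by (T1) and Assertion 1.

In the guarded case, every element is ordinary. By Claim 2, a global bisimulation between the two structures must be the identity. Thus $I(A_X)=J(A_X)$. Restricting to $H_0$ gives $I(B_0)=J(B_0)$, contrary to (T2).

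In the two-variable case, the proof of Assertion 1 gives an isomorphism $f:I(A_X)\to J(A_X)$. By Claim 2, both $f$ and $f^{-1}$ fix all ordinary elements in their domains. Identifying $H_0$ with $B_0$, we see that $f$ restricts to an isomorphism
$$I(B_0)\to J(B_0)$$
that moves only elements of $K$. By (T2), it moves infinitely many, say the distinct elements $c_0,c_1,\dots$.

Each $c_n$ has at least $\mathfrak c$ successors in $I(B)$. Since $(B_0,K)\preceq(B,K)$, it has an $I$-successor $d_n\in B_0\setminus K$. The $d_n$ are distinct, by uniqueness of predecessors. Since $f$ fixes $d_n$, the unique $J$-predecessor of $d_n$ is $f(c_n)\ne c_n$. So each pair $(c_n,d_n)$ satisfies the first-order formula
$$\chi(x,y):\quad (x,y)\text{ is an $I$-edge and is not a $J$-edge.}$$

It follows that $\chi$ has solutions avoiding any given finite set. As $|K|\le\kappa$, saturation gives a solution in $B$ with both coordinates outside $K$. By $(B_0,K)\preceq(B,K)$, there is such a solution in $B_0$. But $f$ fixes both its coordinates and sends $I$-edges to $J$-edges. This contradiction proves Lemma 4. ∎

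### 4.5. The global modality and the local guarded fragment

For $\mathrm{ML}[\forall]$, use the class $\mathcal C$ constructed for $\mathrm{GF}$ with one free variable. Add the sentences $\mathcal C^I$ whose binary symbol is the accessibility relation. They are invariant under global bisimulation, and the closure properties hold as in Section 4.2.

The standard translation embeds the resulting logic in $\mathrm{GF}(\mathcal C)$, which gives property 3. The logic defines $\mathcal C$, which gives property 4. This completes the proof of Theorem B. ∎

**Remark.** The counterexample does not depend on allowing global quantification in $\mathrm{GF}$. For local $\mathrm{GF}$ with one free variable $z$, use instances with an additional binary symbol $E$ and with $R'$ ternary. The domain of such an instance consists of the $x\ne z$ satisfying $E(z,x)$ and all predicates in $U$. Its edge relation is $R'(z,x,y)$.

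A local guarded bisimulation induces a global bisimulation between these structures, by moves that keep $z$. Run the guarded construction with $K=\{b\}$, where $b$ is the value of $z$. Every block contains $b$, and every element of an instance is ordinary, so the proof is unchanged.

The Boolean combinations of local guarded formulas and the formulas $\mathcal C^I(z)$ then form an invariant logic that is not contained in first-order logic. It is closed under renaming and relativization, and it has properties 2 and 3 of Theorem B.

## 5. Proof of Theorem C

For a world $v$, let $\rho(v)\in2^\omega$ record the truth values at $v$ of the sentences $\Diamond^{n+1}\Box\bot$. Every member of $2^\omega$ occurs in some frame: attach finite chains of the appropriate lengths to one world. For a finite binary string $s$, let $\delta_s$ be the modal sentence saying that $\rho$ begins with $s$. Put
$$\nu=\exists x\,\Diamond\neg\exists y\,(y=x).$$

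Add to the formation rules of $\mathrm{FML}$ one atomic sentence $\Theta$, with
$$w\models\Theta\iff w\models\nu\ \text{ and }\ \{\rho(v):wRv\}=2^\omega.$$

Bisimilar positions agree on $\Theta$, so the resulting logic is invariant. It is closed under connectives, modalities, quantifiers and renaming, and each formula uses finitely many symbols.

The relativization property of [ZP, Definition 3.4] concerns only constant-domain models. On those models $\nu$, and therefore $\Theta$, is false everywhere. So this property is inherited from $\mathrm{FML}$.

The sentence $\Theta$ is satisfiable but has no countable model. Hence it is not equivalent to a sentence of $\mathrm{FML}$.

It remains to prove compactness. Let $\Gamma$ be finitely satisfiable, with $|\Gamma|\le\kappa$ and $\aleph_0\le\kappa<\mathfrak c$. Work in the signature of $\Gamma$, and view Kripke models as two-sorted first-order structures. Replace $\Theta$ by a fresh predicate $\theta$ of worlds, and add axioms saying that
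$$\theta\to(\nu\wedge\Diamond\delta_s)$$
holds at every world, for every $s$. The resulting first-order theory is finitely satisfiable. Let $(B,w_0)$ be an $\omega$-saturated model of it.

Build a tree whose nodes $u$ carry worlds $\pi u$ of $B$, with the root carrying $w_0$. At each node $u$, choose $B_u\preceq B$ of size at most $\kappa$, containing $\pi u$ and the substructure chosen at the parent of $u$, if there is one. The children of $u$ are determined as follows.

- If $\theta$ holds at $\pi u$, give $u$ one child for each successor of $\pi u$ in $B$.
- Otherwise, give $u$ one child for each successor of $\pi u$ in $B_u$.

Let the children of $u$ be its accessible worlds, and put $D(u)=D^B(\pi u)\cap B_u$. Interpret predicates at $u$ as at $\pi u$, and constants as in $B$. Add an isolated world whose domain contains all objects of $B$, so that every object belongs to some domain.

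For every $\mathrm{FML}$-formula $\psi$, possibly containing $\theta$, and all objects $\bar a$ in $B_u$,
$$u\models\psi(\bar a)\iff B,\pi u\models\psi(\bar a).$$
This follows by induction on $\psi$. Witnesses in $B$ for $\exists$ or $\Diamond$ can be chosen in $B_u$ by elementarity. The induction hypothesis applies at every child $v$ because $B_u\subseteq B_v$. In particular, $\rho(u)=\rho(\pi u)$.

If $\theta$ holds at $u$, then so does $\nu$, and saturation of $B$ ensures that the children of $u$ realize every value of $\rho$. So $\Theta$ holds at $u$. If $\theta$ fails at $u$, then $u$ has at most $\kappa<\mathfrak c$ children, so $\Theta$ fails. Thus $\theta$ and $\Theta$ agree throughout the tree, and the root satisfies $\Gamma$. ∎

The constant-domain theorem of [ZP] is therefore false if transferred verbatim to varying domains. By Theorem A, it becomes true when countable compactness is replaced by $\mathfrak c$-compactness. We do not decide whether countable compactness would suffice under a stronger relativization axiom covering varying-domain models.
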